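\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasismooth hypersurfaces by a dimension count]{The density of quasismooth hypersurfaces\\by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lindner's formula for the density of hypersurfaces that meet a quasismooth subscheme of a simplicial toric variety over a finite field quasismoothly. The hard step of the closed point sieve, usually an induction based on B\'ezout's theorem, is replaced by the linear independence of one explicit family of functions. This also simplifies the proof of Poonen's Bertini theorem.
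\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth $m$-dimensional subscheme of a projective space over a finite field $\F_q$ of characteristic $p$. A random hypersurface section of degree $k$ is singular at a given closed point $P\in Y$ with probability $q^{-(m+1)\deg P}$, as long as $\deg P$ is small compared with $k$.

\begin{question}
Why can the infinitely many remaining points be ignored?
\end{question}

Poonen \cite{Poonen} answered this and deduced that the smooth sections have density $\zeta_Y(m+1)^{-1}$. Lindner \cite[Theorem~1.1]{Lindner} extended the formula to toric varieties, and it is his theorem that we reprove.

\begin{theorem}\label{T:main}
Let $D$ be a Weil divisor and $E$ an ample Cartier divisor on a projective normal simplicial toric variety $X$ over $\F_q$, and put $\Gamma_k:=H^0(X,\OO_X(D+kE))$. If $Y\subseteq X$ is a quasismooth subscheme containing only finitely many singular points of $X$, then
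$$\lim_{k\to\infty}\frac{\#\{f\in\Gamma_k\mid Y\cap V(f)\text{ is quasismooth}\}}{\#\Gamma_k}=\prod_{P\in Y\text{ closed}}\left(1-q^{-\nu_P(D)}\right),$$
with the integers $\nu_P(D)\geq0$ of Definition~\ref{D:nu}. If $\Cl(X)$ has no $p$-torsion, then $\nu_P(D)=\deg P\cdot(\dim_PY+1)$ whenever $Y$ is smooth at $P$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item Poonen's theorem is the case $X=\mathbb P^n$. Versions for other linear systems are due to Erman and Wood \cite{EW} and Wang \cite[Appendix~A]{Wang}. We use none of these results, and none from \cite{Lindner}.
\item The torsion condition in the last sentence is tacit in \cite{Lindner}, and that sentence is false without it (Example~\ref{E:boundary}). We prove the density formula with no such condition.
\end{enumerate}
\end{remark}

All earlier proofs known to us answer the question as in \cite[Lemma~2.6]{Poonen}; see \cite[\S4.3]{Lindner}, and \cite[\S4.3]{Bertucci} and \cite[\S5]{OS} for recent instances. In local coordinates $t_1,\dots,t_m$, one perturbs $f$ by $a_0+a_1t_1+\dots+a_mt_m$, where the $a_i$ are random $p$-th powers. These are drawn one at a time. At each stage, B\'ezout's theorem bounds the number of components of a partial critical locus, and a conditional probability estimate shows that the next derivative lowers its dimension. A further estimate deals with the finite set that remains.

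We keep Poonen's sieve and his perturbation, but need no induction. The perturbed section is singular where $F_0=a_0,\dots,F_m=a_m$, for certain functions $F_i$ of degree $O(k)$ depending only on $f$. Let the $a_i$ range over a suitable set $A$. Then the Lagrange products
$$\prod_{i=0}^m\ \prod_{b\in A\setminus\{a_i\}}(F_i-b),$$
taken over the tuples $(a_0,\dots,a_m)$ that cause a singularity of high degree, are linearly independent. They are functions of degree $O(k\,\#A)$ on an $m$-dimensional variety. So only $O((k\,\#A)^m)$ of the $(\#A)^{m+1}$ tuples are of this kind, and $\#A$ can be exponential in $k$.

The critical locus and its components never appear. We also do without Castelnuovo--Mumford regularity, the stratification of $Y$ by $\nu_P(D)$, and the separate treatment of $Y=X$ in \cite{Lindner}. Bounding a set by attaching independent polynomials to its members is the classical linear algebra method of combinatorics \cite{BF}; see \cite{NW} for the use of Hilbert functions in such counts. We have not seen it applied to this sieve. The device of working with a single coordinate of large degree is taken from the preprint version of \cite[Lemma~2.5]{Poonen}.

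Section~\ref{S:facts} describes the local conditions and Section~\ref{S:charts} writes them in coordinates. Theorem~\ref{T:main} is proved in Section~\ref{S:sieve}. Section~\ref{S:applications} records two consequences of the proof.

\section{Facts on simplicial toric varieties}\label{S:facts}

We keep the notation of Theorem~\ref{T:main}. As in \cite{Lindner}, toric varieties are split. Subschemes are locally closed. Put $n:=\dim X$ and $U:=Y\cap X^{\sm}$, where $X^{\sm}$ is the smooth locus, so that $Y\setminus U$ is finite.

\subsection{The quotient construction (\cite{Cox}, \cite[Chapter~5]{CLS})}
Let $d$ be the number of rays in the fan of $X$, and let $G$ be the diagonalizable group scheme with character group $\Cl(X)$. There are an open subset $\widehat X\subseteq\mathbb A^d$ and a geometric quotient $\pi:\widehat X\to X$ by $G$. The map $\pi$ is affine and open, its geometric fibers are orbits of dimension $d-n$, and
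$$\pi_*\OO_{\widehat X}\cong\bigoplus_{[C]\in\Cl(X)}\OO_X(C).$$
Local sections of $\OO_X(C)$ are thus homogeneous functions of degree $[C]$. Every $C$ has a positive multiple that is Cartier. Where $C$ is Cartier, a local generator of $\OO_X(C)$ is a unit of $\pi_*\OO_{\widehat X}$. Over $X^{\sm}$ there are therefore local units of all degrees, and $\pi$ is a $G$-torsor. In particular, $\pi$ is faithfully flat over $X^{\sm}$, and it is smooth there if $\Cl(X)$ has no $p$-torsion.

\subsection{Quasismoothness}
Let $\widehat Y:=\pi^{-1}(Y)$ be the scheme-theoretic inverse image. One may instead give $\widehat Y$ the scheme structure coming from a chosen homogeneous ideal that defines $Y$. Both structures are $G$-stable and they agree over $X^{\sm}$. All our arguments, and hence the density formula, apply to both, with the sole exception of Lemma~\ref{L:locus}.

\begin{definition}[{\cite[Definition~3.1]{BC}, \cite[\S2.3]{Lindner}}]
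The subscheme $Y$ is \emph{quasismooth} if $\widehat Y$ is smooth. Let $P\in Y$ be a closed point and $Q\in\widehat Y$ a closed point over it. A homogeneous function $f$ is \emph{bad at $P$} if its image in $\OO_{\widehat Y,Q}/\m_Q^2$ is zero. The intersection $Y\cap V(f)$ is \emph{quasismooth} if $f$ is nowhere bad, that is, if $f$ cuts out a smooth, possibly empty, divisor on $\widehat Y$.
\end{definition}

The choice of $Q$ does not matter, because $G(\overline{\F}_q)$ and the Galois group together permute the geometric points over $P$ transitively.

\begin{definition}\label{D:nu}
Let $J_P$ be the image of $\OO_X(D)_P\to\OO_{\widehat Y,Q}/\m_Q^2$, and put $\nu_P(D):=\dim_{\F_q}J_P$.
\end{definition}

If $w$ generates $\OO_X(E)$ at $P$, then $f\in\Gamma_k$ is bad at $P$ exactly when $f/w^k$ maps to zero in $J_P$. We will see in Lemma~\ref{L:low} that this map $\Gamma_k\to J_P$ is onto for $k\gg0$. So $\nu_P(D)$ is the eventual codimension of the space of sections bad at $P$, as in \cite[\S3.2]{Lindner}.

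\begin{lemma}\label{L:local}
The scheme $U$ is smooth. Suppose that $\Cl(X)$ has no $p$-torsion, and let $P\in U$ be closed. Then $f\in\Gamma_k$ is bad at $P$ if and only if its local equation vanishes in $\OO_{U,P}/\m_P^2$, and $\nu_P(D)=\deg P\cdot(\dim_PY+1)$.
\end{lemma}

\begin{proof}
Regularity descends along faithfully flat maps \cite[Theorem~23.7]{Matsumura} and $\F_q$ is perfect, so $U$ is smooth. Division by a local generator of $\OO_X(D)$ identifies $J_P$ with the image of
\begin{equation}\label{E:jets}
\OO_{U,P}/\m_P^2\longrightarrow\OO_{\widehat Y,Q}/\m_Q^2.
\end{equation}
If there is no $p$-torsion, then $\widehat Y\to Y$ is smooth at $Q$, so this map is injective.
\end{proof}

\subsection{Two boundary cases}
The next two lemmas play no part in the sieve. They cover smooth points of $Y$ that might be singular on $X$, and class groups with $p$-torsion. Neither case is discussed in \cite{Lindner}.

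\begin{lemma}\label{L:locus}
If $Y$ is smooth at a closed point $P$, then $P\in U$.
\end{lemma}

\begin{proof}
Let $m:=\dim_PY$ and let $I\subseteq\OO_{X,P}$ be the ideal of $Y$. As $\pi$ is open with fibers of dimension $d-n$, the smooth scheme $\widehat Y$ has codimension $n-m$ at $Q$. By Nakayama's lemma, its ideal at $Q$ is generated by $n-m$ elements of $I$. Let $I'\subseteq I$ be the ideal they generate, and put $S:=(\pi_*\OO_{\widehat X})_P$.

For $g\in I$, the homogeneous ideal $(I'S:g)$ contains a homogeneous $h$ with $h(Q)\neq0$. Passing to a power of Cartier degree and dividing by a unit, we may assume that $h$ has degree zero. Then $h$ is a unit of $\OO_{X,P}$, and $g\in I'S\cap\OO_{X,P}=I'$. So $I$ has $n-m$ generators, and the maximal ideal of $\OO_{X,P}$ has $n$.
\end{proof}

\begin{lemma}\label{L:torsion}
Suppose that $\Cl(X)$ has $p$-torsion. Then $\nu_P(D)\leq\deg P\cdot\dim_PY$ for all closed $P\in U$. If $U\neq\emptyset$, the product in Theorem~\ref{T:main} is zero.
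\end{lemma}

\begin{proof}
In the regular ring $(\pi_*\OO_{\widehat Y})_P$, pick a homogeneous unit $u$ whose degree has order $p$, and put $g:=u^p\in\OO_{U,P}$. This ring is free over its subring $\OO_{U,P}[u]\cong\OO_{U,P}[z]/(z^p-g)$, which is therefore regular. The Jacobian criterion gives $dg(P)\neq0$ on $U$, whereas $dg=d(u^p)=0$ on $\widehat Y$. So the kernel of \eqref{E:jets} contains a line over the residue field of $P$, and the inequality follows.

If $U'$ is a component of $U$, of dimension $m$, then $m\geq1$ since $dg\neq0$, and the product is at most
$$\prod_{P\in U'}\left(1-q^{-m\deg P}\right)=\exp\Big(-\sum_{j\geq1}\frac{\#U'(\F_{q^j})}{j\,q^{mj}}\Big).$$
The series diverges, because $\#U'(\F_{q^j})\geq q^{mj}/2$ for all multiples $j$ of a suitable integer \cite[Theorem~1]{LW}.
\end{proof}

\begin{example}\label{E:boundary}
The toric surface $X=Y=\{xyz=w^3\}\subseteq\mathbb P^3$ has three singular points and class group $\mathbb Z\oplus\mathbb Z/3$. For $p=3$, its smooth points have $\nu_P(D)\leq2\deg P$. So the last sentence of Theorem~\ref{T:main} needs the torsion condition.

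Next, take $Y=V(x_1)\cong\mathbb P^1$ in $\mathbb P(1,1,2)$, and give $\widehat Y$ the structure defined by the ideal $(x_1)$. Then $\nu_P(0)=1$ at $P=(0:0:1)$. With this second convention for $\widehat Y$, the last sentence of the theorem must therefore be read for $P\in U$, as it is in \cite[\S3.2]{Lindner}.
\end{example}

\section{Sections restricted to affine charts}\label{S:charts}

We use Serre's theorems \cite[II.5.17, II.7.6, III.5.3]{Hartshorne} in the following form. Some multiple of $E$ is very ample. After twisting by $kE$ with $k\gg0$, a given coherent sheaf is globally generated, and a given surjection of coherent sheaves is surjective on global sections.

Choose $b\geq1$ with $bE$ very ample. It suffices to prove the density formula for $k$ in each residue class modulo $b$. So we may replace $(D,E)$ by $(D+jE,bE)$ with $j$ large, which leaves $\nu_P(D)$ unchanged. From now on, $E$ is the hyperplane class of an embedding $X\subseteq\mathbb P^N$, $N\geq1$, and $\OO_X(D)$ is globally generated. Twisting the surjection $\Gamma_0\otimes\OO_{\mathbb P^N}\to\OO_X(D)$ gives
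\begin{equation}\label{E:generation}
\Gamma_k=\Gamma_0\cdot\F_q[y_0,\dots,y_N]_k\qquad\text{for }k\gg0.
\end{equation}

The smooth scheme $U$ is covered by finitely many \emph{charts}. By this we mean affine opens $W=\Spec R$ on which, after renumbering the $y_i$,
\begin{itemize}
\item $y_0$ and some $s\in\Gamma_0$ have no zeros, so that the $t_i:=y_i/y_0$ give an immersion $W\to\mathbb A^N$;
\item $dt_1,\dots,dt_m$ form a basis of $\Omega^1_W$, where $m=\dim W$.
\end{itemize}
Fix a chart, and let $\partial_1,\dots,\partial_m:R\to R$ be the derivations dual to this basis. A section $f\in\Gamma_k$ has the local equation
$$\tilde f:=f/(sy_0^k)\in R.$$
Choose a finite set of algebra generators of $R$ that contains all $t_i$ and all $v/s$ with $v\in\Gamma_0$. Let $R_j$ be the span of the monomials of degree at most $j$ in these generators.

\begin{lemma}\label{L:chart}
There is an integer $c\geq1$ such that for all $k\gg0$ and $j\geq1$:
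\begin{enumerate}[\normalfont(1)]
\item every polynomial of degree at most $k$ in $t_1,\dots,t_N$ equals $\tilde f$ for some $f\in\Gamma_k$;
\item $\tilde f$ and all $\partial_i\tilde f$ lie in $R_{k+c}$, for every $f\in\Gamma_k$;
\item $\dim_{\F_q}R_j\leq cj^m$;
\item $W$ has at most $cq^{mj}$ closed points of degree $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), homogenize and multiply by $s$. By \eqref{E:generation} we have $\tilde f\in R_{k+1}$, so the Leibniz rule gives (2) once $R_c$ contains the derivatives of the generators. The dimension in (3) is the Hilbert function of a projective closure of $W$, so it is eventually a polynomial of degree $m$. For (4), Noether normalization gives a finite map $W\to\mathbb A^m$, and its fibers have bounded size.
\end{proof}

\section{Sieving closed points}\label{S:sieve}

Probabilities refer to a uniformly chosen $f\in\Gamma_k$. Fix an integer $r\geq1$.

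\subsection{Low degree points}

\begin{lemma}[Low degree points]\label{L:low}
For $k\gg0$, the probability that $f$ is bad at no point of degree less than $r$ equals
$$\Pi_r:=\prod_{P\in Y,\ \deg P<r}\left(1-q^{-\nu_P(D)}\right).$$
\end{lemma}

\begin{proof}
The sheaf $\OO_X(D)$ surjects onto the finite sum of skyscraper sheaves $\bigoplus_{\deg P<r}J_P$. Hence the linear map $\Gamma_k\to\bigoplus_{\deg P<r}J_P$ is onto for $k\gg0$. The proportion of elements of the target with no zero component is $\Pi_r$.
\end{proof}

\subsection{Medium degree points}

For Lemmas~\ref{L:medium} and~\ref{L:high}, assume that $\Cl(X)$ has no $p$-torsion and fix a chart $W=\Spec R$. By Lemma~\ref{L:local}, for a closed point $P\in W$,
$$f\text{ is bad at }P\iff\tilde f\in\m_P^2\iff\tilde f(P)=\partial_1\tilde f(P)=\dots=\partial_m\tilde f(P)=0.$$
We sort the points by the degrees of their coordinates. Put
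$$e:=\lfloor k/(pN)\rfloor.$$
Call $P\in W$ \emph{high} if one of $t_1(P),\dots,t_N(P)$ has degree at least $e$ over $\F_q$. Call it \emph{medium} if it is not high and $\deg P\geq r$.

\begin{lemma}[Medium degree points]\label{L:medium}
For $k\gg0$, the probability that $f$ is bad at some medium point of $W$ is at most $2cq^{-r}$.
\end{lemma}

\begin{proof}
Let $P$ be medium and let $\mu_i$ be the minimal polynomial of $t_i(P)$. The algebra $R/\m_P^2$ is generated by $t_1,\dots,t_N$, and $\mu_i(t_i)^2=0$ in it. So it is spanned by the monomials of degree less than $2e$ in each $t_i$. These have total degree at most $2Ne\leq k$. By Lemma~\ref{L:chart}(1), $\Gamma_k\to R/\m_P^2$ is onto, and $f$ is bad at $P$ with probability $q^{-(m+1)\deg P}$. By Lemma~\ref{L:chart}(4), these probabilities sum to at most $\sum_{j\geq r}cq^{-j}\leq2cq^{-r}$.
\end{proof}

\subsection{High degree points}

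A closed point $P\in W$ \emph{separates} a subset $A\subseteq R$ if the elements of $A$ take pairwise distinct values at $P$. The following count replaces the usual induction.

\begin{lemma}\label{L:count}
Let $F_0,\dots,F_m\in R_j$ and $A\subseteq R_j$. Let $B$ be the set of tuples $a\in A^{m+1}$ for which $F_0-a_0,\dots,F_m-a_m$ have a common zero that separates $A$. Then
$$\#B\leq c\,\big((m+1)\,j\,\#A\big)^m.$$
\end{lemma}

\begin{proof}
For each $a\in B$, choose such a zero $P_a$ and put
$$\Phi_a:=\prod_{i=0}^m\ \prod_{b\in A\setminus\{a_i\}}(F_i-b)\ \in\ R_{(m+1)j\#A}.$$
For $a'\in B$, the factor $F_i-b$ takes the value $a_i'(P_{a'})-b(P_{a'})$ at $P_{a'}$, and this is zero exactly when $b=a_i'$. Thus $\Phi_a(P_{a'})\neq0$ if and only if $a=a'$. The $\Phi_a$ are therefore linearly independent over $\F_q$, and Lemma~\ref{L:chart}(3) bounds their number.
\end{proof}

\begin{lemma}[High degree points]\label{L:high}
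The probability that $f$ is bad at some high point of $W$ is $O(k^mq^{-e})$. In particular, it tends to zero as $k\to\infty$.
\end{lemma}

\begin{proof}
It is enough to fix $t\in\{t_1,\dots,t_N\}$ and treat the set $H$ of closed points at which the value of $t$ has degree at least $e$. We may assume $H\neq\emptyset$. Put
$$A:=\{g(t)^p\mid g\in\F_q[z],\ \deg g<e\}.$$
For $P\in H$, distinct polynomials $g$ of degree less than $e$ give distinct values $g(t(P))^p$. So every point of $H$ separates $A$, and $\#A=q^e$. Since $p(e-1)+1\leq k$, Lemma~\ref{L:chart}(1) provides for each $a\in A^{m+1}$ a section $h_a\in\Gamma_k$ with
$$\tilde h_a=a_0+a_1t_1+\dots+a_mt_m.$$

Given $f\in\Gamma_k$, put $F_i:=\partial_i\tilde f$ for $1\leq i\leq m$, and $F_0:=\tilde f-\sum_{i=1}^mt_iF_i$. Derivations kill $p$-th powers, so
$$\partial_i(\tilde f-\tilde h_a)=F_i-a_i,\qquad\tilde f-\tilde h_a=(F_0-a_0)+\sum_{i=1}^mt_i(F_i-a_i).$$
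Hence $f-h_a$ is bad precisely at the common zeros of $F_0-a_0,\dots,F_m-a_m$. By Lemma~\ref{L:chart}(2), we can apply Lemma~\ref{L:count} with $j=k+c+1$. It shows that, for every $f$, the proportion of $a\in A^{m+1}$ for which $f-h_a$ is bad at a point of $H$ is at most
$$\frac{c\,\big((m+1)(k+c+1)\,q^e\big)^m}{q^{e(m+1)}}=O(k^mq^{-e}).$$
Now average over $f$. For each fixed $a$, the section $f-h_a$ is uniformly distributed in $\Gamma_k$. So the average proportion is the probability that $f$ itself is bad at a point of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The assertion about $\nu_P(D)$ follows from Lemmas~\ref{L:local} and~\ref{L:locus}. Let $\rho_k$ be the probability that $Y\cap V(f)$ is quasismooth. The partial products $\Pi_r$ decrease to the full product $\Pi$, so Lemma~\ref{L:low} gives $\limsup_k\rho_k\leq\Pi$. That lemma thus proves the formula when $Y$ is finite or $\Pi=0$. By Lemma~\ref{L:torsion}, we may therefore assume that $\Cl(X)$ has no $p$-torsion.

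Cover $U$ by finitely many charts, and take $r$ larger than the degrees of the points of $Y\setminus U$. Every closed point of $Y$ of degree at least $r$ is then medium or high in some chart. Lemmas~\ref{L:low}, \ref{L:medium} and~\ref{L:high} give
$$\liminf_{k\to\infty}\rho_k\geq\Pi_r-Cq^{-r},$$
with $C$ independent of $r$. Let $r\to\infty$.
\end{proof}

\section{Applications}\label{S:applications}

Two complements from \cite[\S5]{Lindner}, due to Poonen for projective space, come out of the same proof.

\subsection{Taylor conditions}
Let $Z\subseteq X$ be a finite subscheme disjoint from $Y$. Trivialize $\OO_X(E)$ on $Z$, and fix a subset $T\subseteq H^0(Z,\OO_X(D)|_Z)$. Imposing the extra condition $f|_Z\in T$ multiplies the density in Theorem~\ref{T:main} by $\#T/\#H^0(Z,\OO_X(D)|_Z)$. To see this, add the summand $\OO_X(D)|_Z$ in the proof of Lemma~\ref{L:low}; the other estimates are unchanged.

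\subsection{Singularities of positive dimension}
Assume that $\Cl(X)$ has no $p$-torsion. For each $k$, all but finitely many closed points of a chart are high. By Lemma~\ref{L:high}, the probability that $f\in\Gamma_k$ is bad at infinitely many points of $Y$ therefore decays exponentially in $k$.

\end{document}
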